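# Unstable Floquet multipliers of small breathers in infinite Fermi-Pasta-Ulam lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Floquet spectrum off the unit circle for small amplitude breathers of the infinite FPU chain with a non-even potential. Sánchez-Rey, James, Cuevas and Archilla observed oscillatory instabilities on finite chains and left open whether any of them survive on the infinite one. We prove that they do, through exactly two mechanisms. An internal mode detaches from the phonon band when an explicit polynomial in the Taylor coefficients of the potential is positive. It radiates sound and grows at a rate proportional to $(\omega^2-4)^{9/2}$, where $\omega$ is the breather frequency, and we compute the constant. The pinning mode is unstable whenever its stiffness is nonzero, at a rate smaller than every power of $\omega^2-4$. For quartic potentials, at each frequency close to the band, both symmetric breathers are unstable for all but finitely many cubic coefficients.

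## I. Introduction and model

Discrete breathers are time-periodic, spatially localized motions of nonlinear lattices. Monatomic Fermi-Pasta-Ulam (FPU) chains lack the uncoupled limit used by MacKay and Aubry [2]. Their breathers were obtained variationally by Aubry, Kopidakis and Kadelburg [3], and through a centre manifold by James [4]. The second method gives two symmetric small amplitude families, the Page and Sievers-Takeno modes.

Stability is less well understood. Sánchez-Rey, James, Cuevas and Archilla [1] found numerically that a cubic term produces oscillatory instabilities of both modes. Many such instabilities are finite size effects [5], and the question for the infinite chain was left open in [1]. Flach and Gorbach [6] found size-independent instabilities numerically at finite amplitude, and attributed them to a resonance between localized modes and phonons. Recent simulations [7] also link the radiation of breathers to these modes.

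On the rigorous side, Yoshimura [8] proved stability of the Page mode and instability of the Sievers-Takeno mode in a strongly localized regime. Arioli and Koch [9] treated individual breathers with computer assistance. They note that eigenvalues of opposite Krein signature embedded in the continuum escape their method. We know of no earlier proof of an oscillatory instability of breathers in the infinite monatomic chain.

The purpose of this paper is to answer the question of [1] and to find the growth rates. We use several ideas from the nonlinear Schrödinger (NLS) literature:

- Kaup's solutions of the linearized equation [10];
- the bifurcation of internal modes from a threshold resonance [11], handled by Simon's rank-one splitting [12];
- the Fermi golden rule for embedded modes of negative energy [13].

In the FPU chain the golden rule coefficient of the internal mode vanishes at leading order. We obtain its first nonzero term from an exact identity.

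We consider
$$\ddot q_j=V'(q_{j+1}-q_j)-V'(q_j-q_{j-1}),\qquad j\in\mathbb Z,\tag{1}$$
with $V$ real analytic near $0$ and
$$V'(u)=u+K_3u^2+K_4u^3+K_5u^4+K_6u^5+\cdots.$$
The strains $u_j=q_j-q_{j-1}$ and forces $y_j=V'(u_j)$ satisfy $\ddot u=\Delta y$, where $\Delta$ is the discrete Laplacian. Three coefficients govern the results:
$$\begin{aligned}
B&=3K_4-4K_3^2,\\
\Theta&=23K_3^2K_4-4K_4^2-10K_3^4-12K_3K_5+\tfrac{10}{3}K_6,\\
\Gamma&=15K_3K_4-8K_3^3-6K_5.
\end{aligned}\tag{2}$$
We assume James's existence condition $B>0$. Breathers have frequency $\omega>2$ and period $T=2\pi/\omega$, and $\mu=\omega^2-4$ is small.

We linearize (1) with strains and velocities in $\ell^2\times\ell^2$. The monodromy operator is a compact perturbation of a unitary one, so its spectrum off the unit circle consists of eigenvalues $e^{-i\Omega T}$. By reality and reversibility, this set is invariant under conjugation and inversion. It therefore suffices to find the *unstable exponents*, those with $\operatorname{Im}\Omega>0$ and $0\le\operatorname{Re}\Omega\le\omega/2$.

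Section II states the results and constructs the breathers. Section III confines the unstable exponents to two small discs. Sections IV and V analyze these discs, which contain the internal mode and the pinning mode. Section VI treats breathers under stress.

## II. Small amplitude breathers

### A. Summary of the results

Below, $\sim$ means that the ratio tends to $1$ as $\mu\to0$.

**Theorem 1.** *Assume $B>0$ and $K_3\Theta\Gamma\ne0$, and consider either mode. For all small $\mu$ there is a real number $d$, with $d=O(\mu^l)$ for every $l$, such that the unstable exponents are exactly the following.*

*(i) If $\Theta>0$, one exponent with*
$$\omega-2-\operatorname{Re}\Omega\sim\frac{\Theta^2}{9B^4}\,\mu^3,\qquad
\operatorname{Im}\Omega\sim\frac{\pi^2\,\Theta\,\Gamma^2}{384\,B^5}\,\mu^{9/2}.\tag{3}$$

*(ii) If $d>0$, one exponent with*
$$\operatorname{Re}\Omega\sim\frac\mu2\sqrt d,\qquad
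\operatorname{Im}\Omega\sim\frac{K_3^2}{2B}\sqrt\mu\,(\operatorname{Re}\Omega)^2.\tag{4}$$

*(iii) If $d<0$, one purely imaginary exponent $\Omega\sim\frac{i\mu}{2}\sqrt{-d}$.*

The number $d$ is the stiffness with which the lattice pins the breather. Cases (i) and (ii) give complex quadruplets of multipliers.

For the quartic potentials of [1] we can scale $K_4$ to $1$. Then $B>0$ means $|K_3|<\sqrt3/2$. In this range $\Gamma\neq0$ if $K_3\ne0$, and $\Theta>0$ exactly when
$$|K_3|>K_*=\Big(\frac{23-3\sqrt{41}}{20}\Big)^{1/2}\approx0.435 .$$

**Theorem 2.** *Let $V'(u)=u+K_3u^2+u^3$.*

*(a) If $K_*<|K_3|<\sqrt3/2$, both modes have the oscillatory instability (3) for all small $\mu$.*

*(b) Fix $\bar K<\sqrt3/2$. For each sufficiently small $\mu$, both modes are linearly unstable for all but finitely many $K_3\in[-\bar K,\bar K]$. For $K_3\neq0$ close enough to $0$, depending on $\mu$, the instability of the Page mode is oscillatory.*

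A fixed point of a $C^2$ map of a Banach space is unstable if the derivative has spectral radius larger than $1$ [14, Theorem 5.1.5]. Applied to a Poincaré map, this shows that these linear instabilities imply orbital instability in $\ell^2\times\ell^2$.

### B. Construction

We rebuild the breathers of [4] with the precision needed later. Write $u=y+N(y)$ with $N(y)=\sum_{l\ge2}g_ly^l$. Then
$$\begin{gathered}
g_2=-K_3,\qquad g_3=2K_3^2-K_4,\qquad g_4=-5K_3^3+5K_3K_4-K_5,\\
g_5=14K_3^4-21K_3^2K_4+3K_4^2+6K_3K_5-K_6 .
\end{gathered}$$
Define $\epsilon$ by $\omega=2\cosh(\epsilon/2)$, so that $\mu\sim\epsilon^2$. Put $n=j+\sigma$ and $x=\epsilon n$, with $\sigma=0$ for the Page mode and $\sigma=1/2$ for the Sievers-Takeno mode. We seek
$$y_j(t)=\sum_m(-1)^{mj}z_m(n)e^{-im\omega t},$$
where $z_0=0$ and $z_{-m}=z_m$ is real and even in $n$.

The factor $(-1)^{mj}$ is a time shift and commutes with products. Let $\Delta_m=\Delta$ for even $m$ and $\Delta_m=-4-\Delta$ for odd $m$. The equations become
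$$A_m(0)z_m+N(z)_m=0\quad(m\ne0),\qquad A_m(\Omega)=I+\frac{\Delta_m}{(m\omega+\Omega)^2}.\tag{5}$$

Let $X_\delta$ have norm $\sup_ne^{\delta|x|}|f(n)|$, summed over the harmonics when there are several. We use the bilinear pairing $(f,g)=\epsilon\sum fg$. For $|m|\ge2$ and $|\operatorname{Re}\Omega|\le\omega/2$, a Neumann series bounds $R_m=A_m^{-1}$ uniformly on $X_\delta$, $|\delta|\le1$.

Lattice functions $f_\epsilon$ *converge* to a continuous function $f=o(e^{-\delta|x|})$ if the $X_\delta$ norm of $f_\epsilon-f$ tends to $0$. In that case $\Delta f_\epsilon\to0$. We shall use the following standard fact [15].

**Compactness principle.** *Let $K_\epsilon$ be compact operators that send bounded families to families with convergent subsequences. Suppose that $K_\epsilon f_\epsilon\to Kf$ whenever $f_\epsilon\to f$. If $I+K$ is injective, then $(I+K_\epsilon)^{-1}$ is uniformly bounded for small $\epsilon$, and solutions converge when the data do.*

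Indeed, normalized $f_\epsilon$ with $(I+K_\epsilon)f_\epsilon\to0$ would accumulate at a null vector of $I+K$. Each $K_\epsilon$ below consists of a localized factor followed by summation against an explicit kernel from (10). The hypotheses then follow from the Arzelà-Ascoli theorem and the convergence of Riemann sums.

Regard $a_\pm=z_{\pm1}$ as independent small functions. The equations with $|m|\ge2$ have a unique small solution by contraction. It is analytic in $a_\pm$, and $z_m$ vanishes to order $|m|$. If $a_\pm/\epsilon$ are smooth functions of $x$, then
$$\begin{aligned}
z_2&=-g_2a_+^2+\tfrac{g_2}{16}\Delta(a_+^2)+\big(6g_2g_3-\tfrac94g_2K_4-4g_4\big)a_+^3a_-+O(\epsilon^6),\\
z_3&=\tfrac98K_4a_+^3+O(\epsilon^5).
\end{aligned}$$
Substitution gives
$$N(z)_{\pm1}=-Ba_\pm^2a_\mp+\tfrac18\alpha B\,a_\mp\Delta(a_\pm^2)+3\beta B^2a_\pm^3a_\mp^2+O(\epsilon^7),\tag{6}$$
where
$$\alpha=g_2^2/B,\qquad \beta B^2=-\tfrac98K_4^2+6g_2^2g_3-8g_2g_4+\tfrac{10}3g_5=\tfrac{13}{24}B^2-\Theta .$$

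Set $a_\pm=\epsilon cA(x)$ with $c=(2B)^{-1/2}$. The remaining equation has an expansion in even powers of $\epsilon$, which begins
$$(1-\partial^2)A-2A^3+\epsilon^2\Big[\tfrac1{12}(1-\partial^4)A-\tfrac14(1-\partial^2)A+\tfrac\alpha4A(A^2)''+3\beta A^5\Big]+\cdots=0.$$
Write $\phi=\operatorname{sech}x$, $\rho=\phi^2$, $L_+=1-\partial^2-6\rho$ and $L_-=1-\partial^2-2\rho$. Since $L_+$ is invertible on even functions, there is a formal solution $A=\phi+\epsilon^2\psi+\cdots$ to all orders. Its coefficients and their derivatives are $O(e^{-\delta|x|})$ for each $\delta<1$.

The first correction solves
$$L_+\psi=-(\tfrac76+\alpha)\phi^3+(2+\tfrac32\alpha-3\beta)\phi^5.$$
From $L_+\phi=-4\phi^3$ and $L_+\phi^3=-8\phi^3+6\phi^5$ we find
$$\psi=\big(\beta-\tfrac38-\tfrac\alpha4\big)\phi+\big(\tfrac13+\tfrac\alpha4-\tfrac\beta2\big)\phi^3.\tag{7}$$

Now invert $A_1(0)$ in the exact equation for $A$, and work in the even part of $X_{3/4}$. The linearization at $\phi$ tends to $I-6(1-\partial^2)^{-1}\rho$, which is injective there, and the second derivative is uniformly bounded. The compactness principle and contraction give a unique solution in a fixed ball around $\phi$. This solution has the formal series as its asymptotic expansion.

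In particular, $a=z_{\pm1}=\epsilon c(\phi+\epsilon^2\psi)+O(\epsilon^5)$ in $X_{3/4}$. The harmonics of $P=N'(z)$ are
$$\begin{gathered}
P_{\pm1}=2g_2a+(12g_4-6g_2g_3)a^3+O(\epsilon^5),\\
P_0=6g_3a^2+O(\epsilon^4),\qquad P_{\pm2}=-Ba^2+O(\epsilon^4),
\end{gathered}\tag{8}$$
and $z_m$ and $P_m$ are $O((C\epsilon)^{|m|})$.

## III. The Floquet problem

### A. Reduction to two harmonics

Write the perturbation of the force as $\sum_m(-1)^{mj}f_m(n)e^{-i(m\omega+\Omega)t}$. The perturbation of the strain is $(1+P)f$, so
$$A_m(\Omega)f_m+s_m=0,\qquad s=Pf.\tag{9}$$
The velocities are recovered by one integration in time.

Put $\Omega=2\sin(k/2)$ and $\omega\pm\Omega=2\cosh(\epsilon\kappa_\pm/2)$. The inverses of $A_0$ and $A_{\pm1}$ have kernels
$$R_0=-i\tan\tfrac k2\;e^{ik|n-n'|},\qquad R_{\pm1}=\coth\tfrac{\epsilon\kappa_\pm}2\;e^{-\kappa_\pm|x-x'|}.\tag{10}$$
For $\operatorname{Im}\Omega>0$ we take $\operatorname{Im}k>0$ and $\operatorname{Re}\kappa_\pm>0$. Elsewhere we continue these formulas analytically.

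Solutions are measured in $X=X_{-1/4}$ and sources in $X'=X_{1/2}$. The operator $P:X\to X'$ has norm $O(\epsilon)$.

Let $\lambda=4\Omega/\epsilon^2$ be bounded. Then $R_0:X'\to X$ is $O(\epsilon)$, is analytic in $\lambda$, and vanishes at $\lambda=0$. Let $\Pi$ select the harmonics $\pm1$, and let $R'=\bigoplus_{m\ne\pm1}R_m$. With $h=(h_+,h_-)=\Pi f$, a Neumann series gives $f=(I+R'P)^{-1}h$. Define
$$\mathcal D=\frac4{\epsilon^2}\operatorname{diag}(A_1,A_{-1}),\qquad
\mathcal W=\frac4{\epsilon^2}\,\Pi P(I+R'P)^{-1},\qquad \mathcal L=\mathcal D+\mathcal W.$$
By (8), $\mathcal W:X\to X'$ is uniformly bounded. It is symmetric for our pairing and preserves parity in $n$.

For $\operatorname{Im}\Omega>0$, the number $e^{-i\Omega T}$ is a multiplier exactly when $h+\mathcal D^{-1}\mathcal Wh=0$ has a nonzero solution in $X$. Such a solution gives $f_m=-R_ms_m$, which lies in $\ell^2$.

Write $U=h_++h_-$ and $Y=h_+-h_-$. If $h$ converges as $\epsilon\to0$, then $f_{\pm2}=-2g_2ah_\pm+o(\epsilon)$, and the other eliminated harmonics are $O(\epsilon^2)$. By (8), the source of sound is
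$$s_0=2g_2aU+2ra^3U+o(\epsilon^3),\qquad r=2g_2^3-6g_2g_3+6g_4.\tag{11}$$

For real $\Omega$, insert $h=f+R's$ into $(\bar h,s)$. The operators $P$ and $R_m$, $|m|\geq2$, are real and symmetric, so only $R_0$ contributes an imaginary part:
$$\operatorname{Im}(\bar h,\mathcal Wh)=\frac4\epsilon\tan\frac k2\,\big(|J_c|^2+|J_s|^2\big),\tag{12}$$
where $J_c=\sum_ns_0\cos kn$ and $J_s=\sum_ns_0\sin kn$.

A superscript $0$ denotes the limit $\epsilon\to0$. From (8) we obtain the linearized NLS operator
$$(\mathcal L^0h)_\pm=(1\pm\lambda-\partial^2)h_\pm-2\rho\,(2h_\pm+h_\mp).$$
Substitution shows that it annihilates the functions [10]
$$e^{-\kappa x}\big(-\rho,\ (\tanh x+\kappa)^2\big),\qquad \kappa^2=1-\lambda,\tag{13}$$
as well as the functions with exchanged components and $\kappa^2=1+\lambda$.

For $\lambda\ne0,\pm1$, these four solutions form a basis. Each is asymptotic at both ends to a nonzero multiple of a single exponential. Thus no nonzero combination is decaying or purely outgoing at both ends, and $I+(\mathcal D^0)^{-1}\mathcal W^0$ is injective.

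At $\lambda=1$, the derivative of (13) in $\kappa$ grows linearly. The bounded solutions are therefore the multiples of
$$h^0=(-\rho,\ 1-\rho),\qquad\text{for which}\quad U^0=1-2\rho,\quad Y^0=-1 .$$

### B. Location of the unstable exponents

**Lemma.** *For any $\delta>0$ and all small $\epsilon$, every unstable exponent satisfies $|\lambda|<\delta$ or $|\lambda-1|<\delta$.*

*Proof.* For $|\lambda|\le M$, with any fixed $M$, this follows from the compactness principle and (13).

Let $|\lambda|>M\geq4$. The linearized flow has a skew-adjoint generator up to $O(\epsilon)$, so $\operatorname{Im}\Omega=O(\epsilon)$. Eliminating only the harmonics $|m|\ge2$ gives, with $b=2g_2c$,
$$\begin{aligned}
f_0&=-R_0\big[b\epsilon\phi U+O(\epsilon^2)(f_0,h)\big],\\
h_\pm&=-R_{\pm1}\big[b\epsilon\phi f_0+O(\epsilon^2)(f_0,h)\big].
\end{aligned}\tag{14}$$
Here $O(\epsilon^2)$ denotes operators from $X$ to $X'$. By (10), as maps from $X'$ to $X$,
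$$\|R_0\|\le C|\Omega|/\epsilon,\qquad \|R_{\pm1}\|\le C|\Omega|^{-1/2}/\epsilon .$$
Hence $\|f_0\|\le C|\Omega|\,\|h\|$ and $\|h\|\le C(|\Omega|^{1/2}+M^{-1/2})\|h\|$. This forces $f=0$ when $M$ is large and $|\Omega|\le\eta$, for a small fixed $\eta$.

For $|\Omega|\ge\eta$, put $\nu=\omega\pm\Omega$ and use
$$\Omega^2A_0\phi+\nu^2\phi A_{\pm1}=\big(\mu+2\Omega(\Omega\pm\omega)\big)\phi+[\Delta,\phi].$$
The scalar on the right is bounded away from zero, and $[\Delta,\phi]=O(\epsilon)$. Multiplying by $R_0$ on the left and by $R_{\pm1}$ on the right yields $R_0\phi R_{\pm1}=O(\epsilon^{-1})$.

The second line of (14) gives $\|h\|\le C\|f_0\|$. Substituting it into the first gives $\|f_0\|\le C\epsilon\|f_0\|$. So $f=0$ again. ∎

## IV. The internal mode

### A. A scalar equation

Near $\lambda=1$ we use the small parameter $\kappa=\kappa_-$. Let $e=(0,1)$ denote the constant vector function. We remove the pole of $\mathcal D^{-1}$ by writing
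$$\mathcal D^{-1}=\mathcal G+\tfrac\epsilon4\coth\tfrac{\epsilon\kappa}2\;e\,(e,\cdot).$$
The operator $\mathcal G:X'\to X$ is analytic near $\kappa=0$, and real and symmetric for real $\kappa$. The kernel of its second component tends to $(e^{-\kappa|x-x'|}-1)/2\kappa$.

At $\kappa=0$ we have $\mathcal De=0$, and $h^0-e$ decays. Moving $\mathcal D$ onto $h^0-e$ shows that every $h\in X$ with $\mathcal Lh=0$ satisfies
$$(e,\mathcal Wh)=(h,\mathcal Lh^0).\tag{15}$$
This holds both on the lattice and in the limit.

The operator $I+\mathcal G^0\mathcal W^0$ is injective at $\kappa=0$. Indeed, a null vector has $h_-=\frac12\int|x-x'|(\mathcal W^0h)_-\,dx'$, and $\int(\mathcal W^0h)_-=0$ by (15). So $h$ is bounded and $h_-$ has opposite limits at $\pm\infty$. The only such multiple of $h^0$ is zero.

By the compactness principle we may define, on a fixed small disc,
$$h=(I+\mathcal G\mathcal W)^{-1}e,\qquad F(\kappa)=\frac4\epsilon\tanh\frac{\epsilon\kappa}2+(e,\mathcal Wh).$$
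The unstable exponents near $\lambda=1$ correspond to the zeros of $F$ with $\operatorname{Re}\kappa>0$ and $\operatorname{Im}\Omega>0$. The function $h$ is even, and it tends to $h^0$ as $(\epsilon,\kappa)\to0$. Applying $\mathcal D$ to its definition gives
$$\mathcal Lh=\epsilon^{-1}\tanh(\epsilon\kappa/2)\,F(\kappa)\,e.\tag{16}$$

Since $(\mathcal W^0h^0)_-=-\rho''$, we have $F^0(0)=0$ and
$$(F^0)'(0)=2-\tfrac14\iint(x-x')^2\rho''(x)\rho''(x')\,dx\,dx'=2 .$$
By Hurwitz's theorem, $F$ has exactly one zero $\kappa_*$ in a small disc. Moreover $\kappa_*\to0$ as $\epsilon\to0$, and $F'\to2$ as $(\epsilon,\kappa)\to0$.

### B. Binding

We compute $F(0)=(h,\mathcal Lh^0)$, where $\Omega=\omega-2=\epsilon^2/4+\epsilon^4/192+\cdots$.

With $R_0$ and $\Omega$ set to zero, $\mathcal W$ is $4/\epsilon^2$ times the derivative of the map (6). Restoring $\Omega$ in $R_m$, $|m|\ge2$, changes $\mathcal Wh^0$ by $O(\epsilon^4)$. This is because $R_{\pm2}(\Omega)-R_{\pm2}(0)$ contains the factor $\Omega\Delta$, while the other terms are already $O(\epsilon^2)$.

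Restoring $R_0$ adds $-8\alpha\,\phi R_0(\phi U^0)+O(\epsilon^3)$ to each component. Now $\phi U^0=\phi''$ and $A_0(\Omega^2\epsilon^{-2}\phi)=\phi''+O(\epsilon^2)$. Therefore $R_0\phi''=\epsilon^2\phi/16+O(\epsilon^3)$.

It follows that $\mathcal Lh^0=\epsilon^2\sum\ell+O(\epsilon^3)$ in $X'$, with the five terms $\ell$ listed below. The last column uses (7), the relation $\rho''=4\rho-6\rho^2$, and $\int\rho^l=2,\frac43,\frac{16}{15},\frac{32}{35}$ for $l=1,2,3,4$.

| Origin | $\ell_\pm$ | $\int h^0\cdot\ell$ |
|---|---|---|
| dispersion | $-\frac1{12}\partial^4h^0_\pm$, plus $(\frac12\partial^2-\frac{17}{24})h^0_+$ in $\ell_+$ only | $-\frac{139}{70}$ |
| profile | $-4\phi\psi(2h^0_\pm+h^0_\mp)$ | $\frac{398}{315}+\frac{68}{105}\alpha-\frac{128}{21}\beta$ |
| quintic term | $3\beta\rho^2(3h^0_\pm+2h^0_\mp)$ | $\frac{52}7\beta$ |
| second harmonic | $\frac\alpha4\big(\rho''h^0_\mp+2\phi(\phi h^0_\pm)''\big)$ | $-\frac{103}{105}\alpha$ |
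| sound | $-\frac\alpha2\rho$ | $\frac13\alpha$ |

The sum of the last column is $\frac43\beta-\frac{13}{18}=-4\Theta/3B^2$. Hence
$$F(0)=-\frac{4\Theta}{3B^2}\epsilon^2+o(\epsilon^2),\qquad \kappa_*=\frac{2\Theta}{3B^2}\epsilon^2+o(\epsilon^2).\tag{17}$$
If $\Theta<0$, then $\operatorname{Re}\kappa_*<0$, and there is no unstable exponent near $\lambda=1$.

### C. Radiation

Let $\kappa$ be real and $O(\epsilon^2)$. Since $e=h+\mathcal G\mathcal Wh$, we have $\operatorname{Im}F=\operatorname{Im}(\bar h,\mathcal Wh)$. This is given by (12), with $J_s=0$ by parity.

The leading term of $J_c$ vanishes, because $\int\phi U^0=0$. We find the next term using the phase mode $\zeta_m=mz_m$. Differentiating the breather equation in time gives
$$A_m(0)\zeta_m+(P\zeta)_m=0\quad(m\ne0),\qquad (P\zeta)_0=0 .$$

By (16) and (17), $\mathcal Lh=O(\epsilon^4)$. Thus $f$ solves (9) up to $O(\epsilon^6)e$. Pair these equations with $\zeta$ and use the symmetry of $P$. This gives
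$$\sum_{m\ne0}\big(\zeta_m,[A_m(\Omega)-A_m(0)]f_m\big)=O(\epsilon^7).$$
After division by $-\Omega/\omega^2$,
$$\sum_{m\ne0}\frac{2m\omega+\Omega}{m(m\omega+\Omega)^2}\,(\Delta_mz_m,f_m)=O(\epsilon^5).$$

The terms with $|m|\geq2$ sum to $O(\epsilon^5)$. For $|m|=2$ this uses $\Delta z_{\pm2}=O(\epsilon^4)$. The terms $m=\pm1$ then yield
$$\big(a+\tfrac14\Delta a,\,U\big)-\tfrac3{16}\epsilon^2(a,Y)=O(\epsilon^5).$$
Since $\int\phi''U^0=\pi/2$ and $\int\phi Y^0=-\pi$, we obtain
$$(a,U)=-\tfrac{5\pi}{16}c\,\epsilon^3+o(\epsilon^3).$$

Next use (11), the expansion $\cos kn=1-\epsilon^2x^2/32+O(\epsilon^4(x^2+x^4))$, and the integrals $\int x^2\phi U^0=2\pi$ and $\int\phi^3U^0=-\pi/4$. They give
$$J_c=c\,\epsilon^2\Big(-\frac{5\pi}8g_2-\frac\pi8g_2-\frac{\pi r}{4B}+o(1)\Big)
=-\frac{\pi c}{4B}\big(\Gamma+o(1)\big)\epsilon^2,$$
because $3g_2B+r=8g_2^3-15g_2g_3+6g_4=\Gamma$. By (12),
$$\operatorname{Im}F(\kappa)=\Big(\frac{\pi^2\Gamma^2}{64B^3}+o(1)\Big)\epsilon^5.$$

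By (17) and $F'\to2$, there is a real $\kappa_1=O(\epsilon^2)$ with $\operatorname{Re}F(\kappa_1)=0$. Then $\kappa_*-\kappa_1=-F(\kappa_1)/(2+o(1))$, and so
$$\operatorname{Im}\kappa_*\sim-\frac{\pi^2\Gamma^2}{128B^3}\,\epsilon^5 .$$
Inserting this and (17) into $\Omega=\omega-2\cosh(\epsilon\kappa_*/2)$ gives (3). For $\Theta>0$ we have both $\operatorname{Re}\kappa_*>0$ and $\operatorname{Im}\Omega>0$, so the eigenfunction belongs to $\ell^2$. This proves Theorem 1(i) and Theorem 2(a).

As a check on the algebra, both $\Theta$ and $\Gamma$ vanish for the Toda force $V'=e^u-1$, as integrability would suggest.

## V. The pinning mode

### A. Exponents near the origin

This section does not use $\Theta\Gamma\neq0$. At $\lambda=0$, the kernel of $\mathcal L^0$ is spanned by the odd function $\chi=\frac12(\phi',\phi')$ and the even function $\chi=\frac12(\phi,-\phi)$.

In each parity class we solve, for $h\in X'$ and a new scalar $F(\lambda)$,
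$$\mathcal Lh=F(\lambda)\,\chi/(\chi,\chi),\qquad(\chi,h)=(\chi,\chi).\tag{18}$$
After applying $\mathcal D^{-1}$, the compactness principle gives a unique solution, analytic on a fixed small disc. The unstable exponents there correspond to the zeros of $F$ with $\operatorname{Im}\lambda>0$.

The symmetry $f_m\mapsto\bar f_{-m}$ gives $F(-\bar\lambda)=\overline{F(\lambda)}$. In particular, $F(0)$ is real and $F'(0)$ is imaginary. For real $\lambda$ we have $F=(\bar h,\mathcal Lh)$, so $\operatorname{Im}F$ is given by (12).

The limit equations involve $L_+U+\lambda Y$ and $L_-Y+\lambda U$. The identities $L_-(x\phi)=-2\phi'$ and $L_+(\phi+x\phi')=-2\phi$ give
$$F^0=\mp\lambda^2/4+O(\lambda^4),$$
with the upper sign in the odd class. Hence $F$ has exactly two zeros in a small disc, in each class.

*Even class.* At $\lambda=0$ the solution is a multiple of the phase mode, so $F(0)=0$ and $s_0=0$. By (12), $\operatorname{Im}F=O(\lambda^3)$ for real $\lambda$, and so $F'(0)=0$. Both zeros lie at the origin.

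*Odd class.* Here $J_c=0$. From (11) and $\int x\phi\phi'=-1$,
$$J_s=-\big(2g_2c+o(1)\big)\,k/\epsilon\qquad\text{as }(\epsilon,\lambda)\to0.\tag{19}$$
Thus, for real $\lambda$,
$$\operatorname{Im}F=\big(\alpha/16+o(1)\big)\epsilon^3\lambda^3.\tag{20}$$
Define $d=F(0)$. Then $F=d+\lambda^2E(\lambda)$, where $E\to-1/4$ as $(\epsilon,\lambda)\to0$ and $E'$ is bounded.

The reduced breather equation also makes sense for functions on the real line, where it commutes with translations. Let $\tilde A$ be its formal solution, truncated at high order. Differentiating the residual in $x$ shows that $\mathcal L(\tilde A',\tilde A')=O(\epsilon^l)$ at $\lambda=0$, with $l$ as large as we wish. Pairing (18) with $(\tilde A',\tilde A')$ gives $d=O(\epsilon^l)$.

There are three cases.

- If $d=0$, both zeros are at the origin.
- If $d<0$, we use that $F$ is real on the imaginary axis. Its zeros are imaginary and asymptotic to $\pm2i\sqrt{-d}$.
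- If $d>0$, then $\operatorname{Re}F$ vanishes at a real $\lambda_1\sim2\sqrt d$, and $F'\sim-\lambda_1/2$ for $|\lambda-\lambda_1|\le\lambda_1^2$. By (20) and Rouché's theorem, the zeros are $\lambda_*$ and $-\bar\lambda_*$, where
$$\lambda_*=\lambda_1+\tfrac i8\alpha\epsilon^3\lambda_1^2\,(1+o(1)).$$

The last formula is (4). Together with the Lemma and Section IV, this proves Theorem 1. ∎

### B. Quartic potentials

Let $V'=u+K_3u^2+u^3$. The constructions of $z$, $h$ and $F$ are analytic and uniform for $K_3$ in a complex neighbourhood of $[-\bar K,\bar K]$.

The change $K_3\to-K_3$ multiplies $z_m$ and $f_m$ by $(-1)^{m+1}$, so $s_0$ is odd in $K_3$. By Cauchy's estimate, the error in (19) is $K_3\,o(1)$. The three cases above therefore hold uniformly for $0<|K_3|\le\bar K$.

Since $d$ is analytic in $K_3$, Theorem 2(b) follows from the next statement.

**Proposition.** *For $K_3=0$ and small $\epsilon$, $d$ is positive for the Page mode and negative for the Sievers-Takeno mode.*

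The expansion in $\epsilon$ cannot decide this sign. We use positivity in Fourier space instead, in the spirit of Albert [16].

*Proof.* Only odd harmonics occur, and we restrict to functions with $w_{-m}=w_m$. The strain $v=z+N(z)$ satisfies $v=\mathcal K(v^3)$, where $\mathcal K_m=A_m(0)^{-1}-I$ has symbol
$$\hat{\mathcal K}_m(p)=\frac{4\cos^2(p/2)}{m^2\omega^2-4\cos^2(p/2)}.$$
The linearization $\mathcal T=3\mathcal Kv^2$ is symmetric for the weight $v^2$. As $\epsilon\to0$, its higher harmonics vanish, and it acts on the first harmonic as $6(1-\partial^2)^{-1}\rho$. By Legendre's equation, this limit has the simple eigenvalues $6/l(l+1)$, $l\geq1$. They are $3,\frac12,\dots$ on even functions and $1,\frac3{10},\dots$ on odd functions.

*Step 1: an invariant cone.* The transform $\hat w_m(p)=\sum_nw_m(n)e^{-ipn}$ satisfies $\hat w(p+2\pi)=\varsigma\hat w(p)$, where $\varsigma=e^{2\pi i\sigma}=\pm1$. Let $\mathcal C$ consist of the even functions whose transforms are nonnegative and nonincreasing on $[0,\pi]$.

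The operator $\mathcal K$ preserves $\mathcal C$. So do products. By superposition, it suffices to take two transforms that are indicators of symmetric subintervals of $[-\pi,\pi]$. The product then has transform $H(p)+\varsigma H(2\pi-p)$, with $H$ a trapezoid. This function is nonnegative and nonincreasing on $[0,\pi]$ for either sign.

To show that $v\in\mathcal C$, use the normalized iteration
$$\Phi(w)=\frac{v_1(\sigma)}{(\mathcal Kw^3)_1(\sigma)}\,\mathcal Kw^3$$
on even functions, in the $X_{3/4}$ norm divided by $\epsilon$. Its second derivative is uniformly bounded near $v$. The normalization removes the eigenvalue $3$, so the limit of $\Phi'(v)$ has spectral radius $1/2$.

The compactness principle bounds the resolvent of $\Phi'(v)$ outside the disc of radius $3/4$. Hence $\|\Phi'(v)^l\|\le C(3/4)^l$, and $v$ attracts a ball whose radius is independent of $\epsilon$.

For small $\epsilon$, this ball contains the function with $w_{\pm1}=\epsilon c\phi$ and no other harmonics. By the classical Fourier series of Jacobi's functions, its transform on $[0,\pi]$ is a positive multiple of $\operatorname{dn}$ (for $\sigma=0$) or $\operatorname{cn}$ (for $\sigma=1/2$) on a quarter period. It therefore lies in $\mathcal C$, and so does the limit $v$.

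*Step 2: the top odd eigenvalue.* Represent odd functions by their sine transforms $\tilde w=i\hat w$ on $(0,\pi)$. Multiplication by $v^2$ has the kernels
$$\frac1{2\pi}\Big[\widehat{v^2}_{m-m'}(p-p')-\widehat{v^2}_{m-m'}(p+p')\Big].$$
They are nonnegative, because $v^2\in\mathcal C$ and $|p-p'|\le\min(p+p',\,2\pi-p-p')$.

The compact self-adjoint operator $3\mathcal K^{1/2}v^2\mathcal K^{1/2}$ thus has a nonnegative kernel. Consequently, the largest odd eigenvalue $\varrho$ of $\mathcal T$ has an eigenvector $w$ with $\tilde w\ge0$. The test function $\phi'$ gives $\liminf\varrho\ge1$. By compactness, $\varrho\to1$, and the normalized $w$ tends to a multiple of $\chi$.

Define the odd function $\xi$ by $\tilde\xi=p\,\hat v$. Let $Q$ be $(2\pi)^{-2}$ times the triple convolution, in $m$ and on the real line in $p$, of $\hat v$ cut off to $[-\pi,\pi]$. Each $Q_m$ is even, nonincreasing for $p\ge0$, and supported in $[-3\pi,3\pi]$. We have
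$$\widehat{v^3}(p)=\sum_l\varsigma^lQ(p+2\pi l),\qquad
\widetilde{3v^2\xi}(p)=\sum_l\varsigma^l(p+2\pi l)\,Q(p+2\pi l).$$
Using $v=\mathcal K(v^3)$, we get
$$\tilde\xi-\widetilde{\mathcal T\xi}=2\pi\varsigma\,\hat{\mathcal K}(p)\,\big[Q(2\pi-p)-Q(2\pi+p)\big].$$

Pair this identity with $3v^2w$. It shows that $(1-\varrho)(3v^2w,\xi)$ is a positive multiple of
$$\varsigma\sum_m\int_0^\pi\tilde w_m(p)\big[Q_m(2\pi-p)-Q_m(2\pi+p)\big]dp .$$
Every integrand is nonnegative. The transforms $\tilde w_1$ and $\hat v_1$ are analytic and nonzero, so they are positive almost everywhere on $(0,\pi)$. Hence $Q_1(\pi)>0=Q_1(3\pi)$, and the term $m=1$ is strictly positive. Since $(3v^2w,\xi)\geq0$, the number $1-\varrho$ is nonzero and has the sign of $\varsigma$.

*Step 3: relation to $d$.* Take the odd solution of (18) at $\lambda=0$, and let $w^*=(1+P)f$ be its strain. Then $f=(1+3v^2)w^*$, and (18) becomes
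$$(I-\mathcal T)w^*=d\,\mathcal D^{-1}\chi/(\chi,\chi).$$
Normalize $w$ so that it tends to $\chi$, and pair with $v^2w/\epsilon^2$.

On the left, the coefficient of $1-\varrho$ tends to a positive multiple of $\int\rho\phi'^2$. On the right, the coefficient of $d$ tends to a positive multiple of
$$\int\rho\phi'\,(1-\partial^2)^{-1}\phi'=\tfrac16\int\phi'^2 .$$
So $d$ has the sign of $1-\varrho$, which is that of $\varsigma$. ∎

## VI. Breathers with a uniform stress

Breathers superposed on a static strain $u_*$ with $V''(u_*)>0$ reduce to the case above by a shift of the potential and a rescaling of time [1]. For a quartic $V$ with $K_4>0$, Theorem 2 then applies with $K_3^2$ replaced by
$$\frac{(K_3+3K_4u_*)^2}{K_4\,V''(u_*)}.$$
In particular, stress destabilizes the even chain. For $K_3=0$ and $K_4=1$, both modes have the oscillatory instability (3), in the rescaled variables, whenever
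$$0.150\approx\frac{K_*}{\sqrt{9-3K_*^2}}<|u_*|<\frac13 .$$

## VII. Conclusions

Oscillatory instabilities of small FPU breathers are not only a finite size effect. On the infinite chain, at most two groups of multipliers leave the unit circle.

For quartic potentials with $K_4=1$ there are two regimes. Above $K_*\approx0.435$, the growth rate is given by (3). Below $K_*$ it is smaller than every power of $\mu$, although at each small $\mu$ it is positive for all but finitely many $K_3$. The values $K_3=-0.6$ and $K_3=-0.3$ used in [1] lie on opposite sides of this transition. The transition agrees qualitatively with the simulations in [7], where the even localized mode merges with the band at low frequency for $K_3=0.1$, and radiation is stronger for $K_3=0.5$.

We have not shown that $d$ is nonzero for every $K_3$, so the exceptional set in Theorem 2(b) may contain nonzero values. The internal mode in the borderline case $\Theta\Gamma=0$, and the large amplitude breathers with $B<0$, are also not covered.

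## References

1. B. Sánchez-Rey, G. James, J. Cuevas and J. F. R. Archilla, *Bright and dark breathers in Fermi-Pasta-Ulam lattices*, arXiv:nlin/0306025.
2. R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).
3. S. Aubry, G. Kopidakis and V. Kadelburg, Discrete Contin. Dyn. Syst. B **1**, 271 (2001).
4. G. James, C. R. Acad. Sci. Paris I **332**, 581 (2001); J. Nonlinear Sci. **13**, 27 (2003).
5. J. L. Marín and S. Aubry, Physica D **119**, 163 (1998).
6. S. Flach and A. Gorbach, Chaos **15**, 015112 (2005).
7. A. Shelkan, M. Klopov and V. Hizhnyakov, arXiv:2612.24980.
8. K. Yoshimura, RIMS Kôkyûroku **1989**, 1 (in Japanese).
9. G. Arioli and H. Koch, arXiv:1809.04311.
10. D. J. Kaup, Phys. Rev. A **42**, 5689 (1990).
11. Yu. S. Kivshar, D. E. Pelinovsky, T. Cretegny and M. Peyrard, Phys. Rev. Lett. **80**, 5032 (1998); M. Coles and S. Gustafson, arXiv:1507.04098; Y. Martel, arXiv:2312.11016.
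12. B. Simon, Ann. Phys. **97**, 279 (1976).
13. T.-P. Tsai and H.-T. Yau, arXiv:math-ph/0110037; S. Cuccagna, D. Pelinovsky and V. Vougalter, Comm. Pure Appl. Math. **58**, 1 (2005); D. E. Pelinovsky, A. A. Sukhorukov and Yu. S. Kivshar, arXiv:nlin/0405019.
14. D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981).
15. P. M. Anselone, *Collectively Compact Operator Approximation Theory* (Prentice-Hall, 1971).
16. J. P. Albert, Comm. Partial Differential Equations **17**, 1 (1992).
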